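\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\hP}{\widehat{\mathbf P}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\md}{\mathrm d}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{Hyperuniformity and matchings via lattice flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lachi\`eze-Rey and Yogeshwaran proved that a planar hyperuniform point process is an $L^2$-perturbed lattice whenever its reduced pair correlation measure is finite and has a logarithmic moment. We give a short proof that constructs the matching directly in the whole space. The excess number of points in each unit cell is written as the divergence of a stationary flow on the lattice. The flow is rounded to integers, and the points then follow it at random until they stop. The same proof gives a finite second moment for bounded number variance in dimension one, and for integrable pair correlations in dimension three and higher. It uses no optimal transport theory, finite-window approximation or compactness argument.
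\end{abstract}

\noindent\textsc{Keywords:} Hyperuniformity, invariant matching, perturbed lattice, integer flow, mass transport principle.

\smallskip
\noindent\textsc{MSC2020 Classification:} 60G55; 60D05, 60G10, 49Q22.

\section{Introduction}

Ajtai, Koml\'os and Tusn\'ady \cite{AKT} showed that two independent samples of $n$ uniform points in a square of area $n$ can be matched at typical distance of order $\sqrt{\ln n}$, and no better. The obstruction persists in infinite volume. An invariant matching of two independent planar Poisson processes always has infinite mean distance, whereas all moments can be made finite from dimension three on \cite{HPPS}.

The obstruction comes from fluctuations of the number of points in large regions. One therefore expects better matchings for \emph{hyperuniform} (HU) processes, whose number variance is negligible compared with the volume. The main theorem of Lachi\`eze-Rey and Yogeshwaran \cite{LY} confirms this. Under a logarithmic integrability condition on its pair correlations, a planar HU process can be written as $\{z+\xi_z : z\in\Z^2\}$, where the field $\xi$ is stationary and square integrable. Conversely, such $L^2$-perturbed planar lattices are HU \cite{DFHL}, but hyperuniformity alone does not guarantee such a representation \cite{HL}.

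The purpose of this note is to give an elementary proof of that theorem. The main observation is Proposition~\ref{p:route}: a stationary integer flow that evens out the points can be split at random into paths, and the second moment of the flow bounds the second moment of the path length.

\medskip
\noindent{\bf Plan of the paper:} Notation is fixed in Section~\ref{s:prelim}. Section~\ref{s:main} contains the statements, an outline of the argument and a discussion of earlier work. All the theorems are proved in Section~\ref{s:proofs}.

\subsection{Preliminaries}\label{s:prelim}

Throughout, a \emph{point process} $\mu$ is a simple stationary point process on $\R^d$ with unit intensity and $\E\mu(A)^2<\infty$ for bounded $A$. We identify it with its support. We write $\Leb$ for Lebesgue measure, $Q=[0,1)^d$, and $c$ for finite constants that may change between occurrences. The \emph{shifted lattice} is $\Z^d+U$, with $U$ uniform in $Q$.

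The \emph{reduced pair correlation measure} (RPCM) $\beta$ of $\mu$ is determined by
\begin{equation}\label{e:beta}
\cov(\mu(A),\mu(B))=\Leb(A\cap B)+\int\Leb\big(A\cap(B-x)\big)\,\beta(\md x)
\end{equation}
for bounded Borel sets $A,B$. It is \emph{integrable} if $|\beta|(\R^d)<\infty$. With $\Lambda_n=(-\pi n^{1/d},\pi n^{1/d}]^d$, the process is HU if $\var(\mu(\Lambda_n))/\Leb(\Lambda_n)\to0$. For integrable $\beta$ this ratio tends to $1+\beta(\R^d)$ by dominated convergence, so hyperuniformity then means $\beta(\R^d)=-1$.

Let $\nu$ be a point process or $\Z^d$. A \emph{matching} is a random bijection $T:\nu\to\mu$. As in \cite{LY}, it may use extra randomness and be defined on any probability space carrying a copy of $(\mu,\nu)$. It is \emph{invariant} if the law of its graph is preserved by $(y,x)\mapsto(y+a,x+a)$ for all $a\in\R^d$, and \emph{$\Z^d$-invariant} if this holds for all $a\in\Z^d$. The law of its \emph{typical distance} $X$ is given by
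\[
\E w(X)=\E\sum_{y\in\nu\cap Q}w(|T(y)-y|),\qquad w\geq0 .
\]
For $\nu=\Z^d$ one can take $X=|T(0)|$.

We use the \emph{mass transport principle} on $\Z^d$: if the random variables $m(y,z)\geq0$ have means depending only on $z-y$, then
\[
\E\sum_z m(0,z)=\E\sum_z m(z,0).
\]
This follows by summing $\E m(0,z)=\E m(-z,0)$ over $z$.

\section{Main results}\label{s:main}

We prove the two matching theorems of \cite{LY}, keeping their numbering. The first does not involve hyperuniformity.

\begin{theorem}\label{t:std}
Let $\mu$ have an integrable RPCM. Let $\nu$ be independent of $\mu$, and either have an integrable RPCM or be the shifted lattice. There is an invariant matching from $\nu$ to $\mu$ such that
\[
\E X^2<\infty\quad\text{if } d\geq3,\qquad
\E\,\frac{X^{d/2}}{1+|\ln X|^\gamma}<\infty\ \text{ for all }\gamma>1\quad\text{if } d=1,2 .
\]
\end{theorem}

The second is the main theorem.

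\begin{theorem}\label{t:hu}\leavevmode
\begin{enumerate}
\item Let $d=2$, and let $\mu$ be HU with an integrable RPCM $\beta$ such that
\begin{equation}\label{e:log}
\int_{|x|>1}\ln|x|\;|\beta|(\md x)<\infty .
\end{equation}
Then there is a $\Z^2$-invariant matching from $\Z^2$ to $\mu$ with $\E X^2<\infty$.
\item Let $d=1$ and $\sup_{n\geq1}\var(\mu(\Lambda_n))<\infty$. Then there is a $\Z$-invariant matching from $\Z$ to $\mu$ with $\E X^2<\infty$.
\end{enumerate}
In both cases, let $\nu$ be independent of $\mu$, and either satisfy the same assumptions or be the shifted lattice. Then there is an invariant matching from $\nu$ to $\mu$ with $\E X^2<\infty$.
\end{theorem}

\begin{remark}
Item (2) is stronger than its counterpart in \cite{LY}, which also assumes $\beta$ integrable and concludes that $X/(1+|\ln X|^\gamma)$ has finite mean for $\gamma>1$. The cases $d=1,2$ of Theorem~\ref{t:std} are included only for completeness. For them we use, as does \cite{LY}, the dyadic matching of \cite{HPPS}. The finite-window Wasserstein estimates \cite[Theorems 3 and 4]{LY}, through which the original proof passes, are neither used nor reproved here.
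\end{remark}

\paragraph{Proof Ideas.} Let $N(z)=\mu(z+Q)$ for $z\in\Z^d$. Each site must end up with one point, so its net export must be $N(z)-1$. There are three steps.
\begin{enumerate}
\item A Fourier multiplier gives a stationary $L^2$ flow on the edges of $\Z^d$ with divergence $N-1$. The assumptions on correlations are used only here.
\item An explicit bounded correction makes the flow integer-valued.
\item At each site, what arrives is paired uniformly at random with what leaves or stays. At a site with total traffic $F$, a point stops with probability at least $1/F$. Long paths therefore tend to run through heavy traffic, and the mean total traffic met along a path is at most $\E F^2$.
\end{enumerate}

\paragraph{Comparison with literature.} The proof in \cite{LY} applies the Fourier inequality of Bobkov and Ledoux \cite{BL} on a large torus, which requires estimates on the scattering intensity and on the random number of points. It then stationarises the resulting couplings, extracts a weak limit and identifies its marginals. A theorem of \cite{EHJM} finally turns the limit into a matching. The account in the survey \cite{Lr} also goes through finite windows. Huesmann and Lebl\'e \cite{HL} obtain the conclusion under the weaker assumption of finite Coulomb energy. They use stationary electric fields \cite{SWY}, the screening construction for Coulomb gases, the comparison of $W_2$ with the $H^{-1}$ norm, and again \cite{EHJM}. Butez, Dallaporta and Garc\'ia-Zelada \cite{BDG} have a short multiscale argument in finite windows, which also treats higher moments. In the plane it requires the square roots of the reduced variances to be summable over dyadic scales, whereas \eqref{e:log} controls only the sum of the reduced variances themselves.

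Several of our ingredients have precedents. Step 1 is a lattice version of the construction in \cite{SWY}, and the use of such a field for the present problem is due to \cite{HL}. Sodin and Tsirelson \cite{ST} had earlier related bounded transport to bounded vector fields. The route from a real flow to an integer flow to a bijection was taken, for bounded flows, by Marks and Unger \cite{MU}. Step 2 combines corrections around unit squares, as in \cite{CS}, with the random starting phase of systematic sampling \cite{Madow}. Following a flow at random is a standard device for networks \cite{LP}. The estimate in Step 3 is a discrete analogue of the inequality $W_2\leq2\|\cdot\|_{\dot H^{-1}}$ of Peyre \cite{Peyre}; we have not seen it in this form. It yields a bijection directly in infinite volume, so neither screening nor a passage from couplings to matchings is needed. In dimension one, the fact that bounded variance yields a stationary $L^2$ flow is classical; see \cite{AGL}.

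\subsection{A spectral criterion}

Put $C(z)=\cov(N(0),N(z))$. By Herglotz's theorem there is a unique finite positive measure $s$ on $(-\pi,\pi]^d$ with $C(z)=\int e^{ik\cdot z}s(\md k)$ for all $z\in\Z^d$. Define
\[
\lambda(k)=\sum_{j=1}^d|1-e^{ik_j}|^2,\qquad I(\mu)=\int\frac{s(\md k)}{\lambda(k)},
\]
with the convention $1/0=\infty$. All the second moment bounds above follow from one statement.

\begin{theorem}\label{t:crit}
If $I(\mu)<\infty$, there is a $\Z^d$-invariant matching $T:\Z^d\to\mu$ with $\E|T(0)|^2\leq c\,(1+I(\mu))$, where $c$ depends only on $d$.
\end{theorem}

\begin{remark}
Although we do not need it, Theorem~\ref{t:crit} also covers the spectral condition used in \cite{SWY,HL}. Let $S$ be the Bartlett spectral measure of $\mu$, whose mass on unit cubes is uniformly bounded \cite[Section 8.2]{DVJ}. Up to a constant, $s$ is the image of $|\widehat{\1_Q}|^2S$ under reduction modulo $2\pi$. Outside $[-\pi,\pi]^d$,
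\[
|\widehat{\1_Q}(k)|^2=\prod_j\frac{|1-e^{ik_j}|^2}{k_j^2}\leq c\,\lambda(k)\prod_j\frac1{1+k_j^2}.
\]
Hence $I(\mu)<\infty$ if and only if $\int_{|k|\leq1}|k|^{-2}S(\md k)<\infty$.
\end{remark}

\section{Proof of main theorems}\label{s:proofs}

Sections~\ref{s:flow}--\ref{s:route} carry out the three steps and prove Theorem~\ref{t:crit}. Section~\ref{s:end} deduces Theorems~\ref{t:std} and~\ref{t:hu}.

Let $e_1,\dots,e_d$ be the standard basis, and write $D_jh(z)=h(z)-h(z-e_j)$. A \emph{flow for $\mu$} is a random field $f:\Z^d\to\R^d$ such that $(\mu,f)$ is jointly $\Z^d$-stationary and, almost surely,
\begin{equation}\label{e:div}
\sum_{j=1}^dD_jf_j=N-1 .
\end{equation}
We think of $f_j(z)$ as the signed amount sent from $z$ to $z+e_j$. The left side of \eqref{e:div} is then the net amount leaving a site.

\subsection{A square integrable flow}\label{s:flow}

\begin{lemma}\label{l:flow}
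If $I(\mu)<\infty$, there is a flow $f$ for $\mu$ with $\E|f(0)|^2\leq I(\mu)$.
\end{lemma}

\begin{proof}
Let $\chi_z(k)=e^{ik\cdot z}$. By the definition of $s$ and the density of trigonometric polynomials, $\chi_z\mapsto N(z)-1$ extends to a linear isometry $J$ from $L^2(s)$ into the square integrable functions of $\mu$. It satisfies $J(\chi_z\varphi)(\mu)=(J\varphi)(\mu-z)$ a.s., because this holds when $\varphi$ is a trigonometric polynomial.

Since $I(\mu)<\infty$, we have $s(\{0\})=0$. The functions $\varphi_j(k)=(1-e^{ik_j})/\lambda(k)$ are thus defined $s$-a.e., and
\[
\sum_j|\varphi_j|^2=\frac1\lambda,\qquad \sum_j(\chi_z-\chi_{z-e_j})\,\varphi_j=\chi_z .
\]
By the first identity $\varphi_j\in L^2(s)$, so we may set $f_j(z)=\operatorname{Re}J(\chi_z\varphi_j)$. This field is jointly stationary with $\mu$, and $\E|f(0)|^2\leq I(\mu)$. Applying $\operatorname{Re}J$ to the second identity gives \eqref{e:div}.
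\end{proof}

\subsection{Rounding the flow}\label{s:round}

\begin{lemma}\label{l:round}
Given a flow $f$ for $\mu$, there is an integer-valued flow $g$ for $\mu$ with $|g_j-f_j|\leq d$ for all $j$.
\end{lemma}

\begin{proof}
For each $j\geq2$ we choose $\theta_j:\Z^d\to[0,1)$ with
\[
D_1\theta_j\equiv f_j\pmod 1 .
\]
On each line $z+\Z e_1$, this equation has exactly one solution with a prescribed value at a given site. Take that value uniform in $[0,1)$, independently for all lines and all $j$, and independently of $(\mu,f)$. The values at two sites of a line differ by a rotation of $\R/\Z$ determined by $f$. The conditional law of the solution therefore does not depend on the site used, so $(\mu,f,\theta)$ is jointly stationary. Put
\[
g_j=f_j-D_1\theta_j\quad(j\geq2),\qquad h=f_1+\sum_{j\geq2}D_j\theta_j,\qquad g_1=\lfloor h\rfloor .
\]
Each $g_j$ is integer-valued and within $d$ of $f_j$. Since $D_1$ and $D_j$ commute,
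\[
D_1h+\sum_{j\geq2}D_jg_j=\sum_{j\geq 1}D_jf_j=N-1 .
\]
In particular $D_1h$ is integer-valued. Hence $D_1g_1=D_1h$, and $g$ satisfies \eqref{e:div}.
\end{proof}

\subsection{From flow to matching}\label{s:route}

Let $g$ be an integer-valued flow for $\mu$. Draw $|g_j(z)|$ distinct arrows between $z$ and $z+e_j$, pointing to $z+e_j$ if $g_j(z)>0$ and to $z$ otherwise. At a site $z$:
\begin{itemize}
\item the \emph{entrances} are the incoming arrows and the $N(z)$ points of $\mu\cap(z+Q)$;
\item the \emph{exits} are the outgoing arrows and one further object, the \emph{stop} at $z$.
\end{itemize}
Equation \eqref{e:div} says exactly that $z$ has as many entrances as exits. Call this number $F(z)$, and note that $F(z)\geq1$.

\begin{proposition}\label{p:route}
If $\E F(0)^2<\infty$, there is a $\Z^d$-invariant matching $T:\Z^d\to\mu$ with
\[
\E|T(0)|^2\leq4d\;\E F(0)^2 .
\]
\end{proposition}

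\begin{proof}
\underline{First step: the paths.} Given $(\mu,g)$, choose independently at each site a uniform bijection from its entrances to its exits. A point $x\in\mu$ starts from the entrance $a_1=x$ and takes the exit assigned to it. If that exit is an arrow, it is an entrance $a_2$ of a neighbouring site, and the point continues in the same way until it reaches a stop. Let $Z_t=Z_t(x)$ be the site with entrance $a_t$. Let $L=L(x)\in\{1,2,\dots,\infty\}$ be the number of entrances used.

Every exit is assigned to exactly one entrance, and points of $\mu$ are not exits. A path can therefore be traced back uniquely, and no entrance or exit is used twice, whether by one point or by two. In particular:
\begin{itemize}
\item[(a)] at most $F(z)$ pairs $(x,t)$ satisfy $Z_t(x)=z$;
\item[(b)] at most one point stops at $z$.
\end{itemize}

\noindent\underline{Second step: their length.} Write $\hE Y=\E\sum_{x\in\mu\cap Q}Y(x)$. As $\E N(0)=1$, this is the expectation under a probability measure $\hP$. Whenever a point visits $z$, send mass $F(z)$ from its starting site to $z$. The mass transport principle and (a) give
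\begin{equation}\label{e:traffic}
\hE\sum_{t=1}^{L}F(Z_t)=\E\Big[F(0)\,\#\{(x,t):Z_t(x)=0\}\Big]\leq\E F(0)^2 .
\end{equation}

Now condition on $(\mu,g)$, fix $x\in\mu$, and condition further on $L\geq t$ and on $a_1,\dots,a_t$. This prescribes only the exits assigned to $a_1,\dots,a_{t-1}$, and none of these exits is a stop. The entrance $a_t$ is new, so its exit is uniform among the remaining exits of $Z_t$. There are at most $F(Z_t)$ of them, and one is the stop. Consequently
\begin{equation}\label{e:hazard}
\hP(L=t)\geq\hE\,\frac{\1[L\geq t]}{F(Z_t)} .
\end{equation}

Let $L_n=\min(L,n)$. We use in turn \eqref{e:hazard}, the inequality $t^2/F\geq4t-4F$ (that is, $(t-2F)^2\geq0$), and \eqref{e:traffic}:
\begin{align*}
\hE L_n^2\geq\sum_{t=1}^nt^2\,\hP(L=t)
&\geq\hE\sum_{t=1}^{L_n}\frac{t^2}{F(Z_t)}\\
&\geq\hE\sum_{t=1}^{L_n}\big(4t-4F(Z_t)\big)
\geq2\,\hE L_n^2-4\,\E F(0)^2 .
\end{align*}
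Rearranging and letting $n\to\infty$ yields $\hE L^2\leq4\,\E F(0)^2$. In particular, almost surely every point stops.

\medskip
\noindent\underline{Third step: the matching.} By mass transport, the mean number of points stopping at $0$ is $\hP(L<\infty)=1$. By (b) and stationarity, almost surely exactly one point stops at each site $z$. Call it $T(z)$. Then $T:\Z^d\to\mu$ is a bijection, and it is $\Z^d$-invariant by construction. Finally $|x-Z_L|\leq\sqrt d+L-1\leq\sqrt d\,L$, so a last mass transport gives
\[
\E|T(0)|^2=\hE|x-Z_L|^2\leq d\,\hE L^2\leq4d\;\E F(0)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Take $f$ from Lemma~\ref{l:flow} and $g$ from Lemma~\ref{l:round}. Since
\[
F(0)\leq1+\sum_j\big(|g_j(0)|+|g_j(-e_j)|\big),
\]
we have $\E F(0)^2\leq c\,(1+I(\mu))$. Apply Proposition~\ref{p:route}.
\end{proof}

\subsection{Proofs of Theorems \ref{t:std} and \ref{t:hu}}\label{s:end}

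We begin with three observations.

\smallskip
\noindent\emph{(i) $\Z^d$-invariance suffices.} Let $T:\nu\to\mu$ be a $\Z^d$-invariant matching. Translating its graph by an independent uniform $U\in Q$ gives an invariant matching from $\nu+U$ to $\mu+U$. The typical distance keeps its law, because the measure $A\mapsto\E\sum_{y\in\nu\cap A}w(|T(y)-y|)$ is $\Z^d$-periodic and so gives equal mass to all translates of $Q$. If $\mu,\nu$ are independent point processes, the translated pair has the law of $(\mu,\nu)$. If $\nu=\Z^d$, it consists of a copy of $\mu$ and an independent shifted lattice.

\smallskip
\noindent\emph{(ii) Matchings with the lattice can be composed.} Let $T_\mu:\Z^d\to\mu$ and $T_\nu:\Z^d\to\nu$ be independent $\Z^d$-invariant matchings. Then $T_\mu\circ T_\nu^{-1}$ is $\Z^d$-invariant. Sending mass $|T_\mu(z)-T_\nu(z)|^2$ from $z$ to the cell containing $T_\nu(z)$ shows that its typical distance satisfies
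\[
\E X^2=\E|T_\mu(0)-T_\nu(0)|^2\leq2\,\E|T_\mu(0)|^2+2\,\E|T_\nu(0)|^2 .
\]
By (i), (ii) and Theorem~\ref{t:crit}, every second moment claim reduces to $I(\mu)<\infty$.

\smallskip
\noindent\emph{(iii) Covariances of the cell counts.} Let $\beta$ be integrable. By \eqref{e:beta},
\[
C(z)=\1[z=0]+\int\Leb\big(Q\cap(z-x+Q)\big)\,\beta(\md x).
\]
The integrands are nonnegative, sum to $1$ over $z$, and vanish unless $|z-x|\leq\sqrt d$. Hence $\sum_z|C(z)|<\infty$ and $\sum_zC(z)=1+\beta(\R^d)$. For the same reason, \eqref{e:log} implies $\sum_{z\neq0}|C(z)|\ln|z|<\infty$. Since $C$ is summable, $s$ has the bounded density $(2\pi)^{-d}\sum_zC(z)e^{-ik\cdot z}$.

\smallskip
We also note that $\lambda(k)\geq4|k|^2/\pi^2$ on $[-\pi,\pi]^d$.

\begin{proof}[Proof of Theorem~\ref{t:std}]
For $d\geq3$, the density of $s$ is bounded and $|k|^{-2}$ is locally integrable, so $I(\mu)<\infty$.

For $d=1,2$ we recall the argument of \cite{HPPS}. By (i) we seek a $\Z^d$-invariant matching, with $\Z^d$ in place of the shifted lattice. Let $V_0,V_1,\dots$ be i.i.d.\ uniform in $\{0,1\}^d$ and independent of $(\mu,\nu)$. The cubes $2^n(z+Q)+\sum_{i<n}2^iV_i$, $z\in\Z^d$, form nested partitions indexed by $n\geq0$, with a $\Z^d$-invariant joint law. At stage $n$, match within each cube as many of the remaining points of $\mu$ and $\nu$ as possible, in lexicographic order.

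A cube $B$ of stage $n$ is left with $|\mu(B)-\nu(B)|$ unmatched points. This has mean at most $c\,2^{nd/2}$, since both counts have mean $2^{nd}$ and, by (iii), variance at most $c\,2^{nd}$. Let each unmatched point spread unit mass evenly over the $2^{nd}$ sites of its cube. By mass transport, $Q$ contains on average at most $c\,2^{-nd/2}$ unmatched points of either process. Thus all points are eventually matched, and $\pr(X>\sqrt d\,2^n)\leq c\,2^{-nd/2}$. Splitting the range of $X$ dyadically bounds the required expectation by $c+c\sum_{n\geq1}n^{-\gamma}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hu}]
(1) Hyperuniformity gives $\sum_zC(z)=0$. The density of $s$ therefore equals $(2\pi)^{-2}\sum_{z\neq0}C(z)(e^{-ik\cdot z}-1)$. Using $|e^{-ik\cdot z}-1|\leq2\min(1,|k||z|)$ and polar coordinates,
\[
I(\mu)\leq c\sum_{z\neq0}|C(z)|\int_0^{2\pi}\min(1,r|z|)\,\frac{\md r}{r}
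=c\sum_{z\neq0}|C(z)|\big(1+\ln(2\pi|z|)\big).
\]
This is finite by (iii).

\smallskip
\noindent(2) Up to translation and endpoints, any bounded interval is the union of some $\Lambda_m$, $m\geq0$, and an interval of length less than $2\pi$. Hence
\[
\var\big(\mu([0,n))\big)=\int\Big|\sum_{z=0}^{n-1}e^{ikz}\Big|^2s(\md k)
\]
is bounded in $n$. The integrand equals $(2-2\cos nk)/\lambda(k)$ for $k\neq0$, and $n^2$ for $k=0$. Its Ces\`aro means in $n$ thus converge to $2/\lambda(k)$ for every $k$. Fatou's lemma gives $2I(\mu)\leq\sup_n\var(\mu([0,n)))<\infty$.
\end{proof}

\end{document}
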